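\documentclass[a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\de}{de}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tG}{\tilde{\mathcal{G}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Comparing conditional instrumental sets: a complete graphical criterion for vector-valued covariates and hardness for scalar ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
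\maketitle

\begin{abstract}
We study when a causal graph guarantees that one conditional instrumental set gives a two-stage least squares estimator with no larger asymptotic variance than another. Henckel, Buttensch\"on and Maathuis gave a sufficient criterion for linear structural equation models and asked for one that is also necessary. We give a strictly more general criterion that can be checked in linear time. It is sufficient whatever the dimensions of the covariates, and it is necessary as soon as the covariates may be bivariate. It detects comparisons that do not follow from the m-separations of the graph. If all covariates are required to be scalar, further comparisons hold, and we prove that recognizing them is coNP-hard. For scalar covariates there is therefore no necessary and sufficient criterion that can be checked in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

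\section{Introduction}

When an exposure $X$ and an outcome $Y$ are confounded, the total effect of $X$ on $Y$ can often be estimated by two-stage least squares, using a set of instruments $Z$ and a set of conditioning variables $W$. A causal graph may admit many valid tuples $(Z,W)$, and their estimators can differ greatly in precision. We ask for which pairs of valid tuples the graph alone guarantees that the second is at least as efficient as the first.

\citet{kuroki} compare single instruments with a common conditioning set, and \citet{vansteelandt} show that conditioning on covariates independent of the instruments does no harm. The most general result we know of is Theorem 4.2 of \citet{hbm}, which contains both and consists of four conditions on m-separations. It is sufficient but not necessary, and its authors pose the problem of finding a necessary and sufficient criterion. \citet{wienobst} have since given fast algorithms for the validity and optimality criteria of that paper. Related inequalities between partial correlations are studied by \citet{chaudhuri} and \citet{drton}, and the latter point out that such inequalities can hold without a corresponding separation.

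More is known for covariate adjustment. Comparison criteria and optimal sets are given by \citet{hpm}, \citet{rotnitzky}, \citet{runge} and \citet{smucler}. \citet{kim} characterize when an optimal adjustment set exists in the presence of hidden variables and show that this is coNP-complete to decide. That problem ranges over all valid sets, whereas ours concerns two given tuples.

We prove two main results. The first is a graphical criterion, checkable in linear time, that is necessary and sufficient when a node of the graph may stand for a vector of covariates (Theorem \ref{thm:main}). This reading of a graph is common, for example when a node such as socio-economic status collects several measurements \citep[cf.][]{anand}, and bivariate nodes already suffice for necessity. In the scalar models of \citet{hbm} the criterion remains sufficient. It covers every pair that their theorem covers, as well as pairs that no sequence of applications of their theorem reaches. The second result is that the exact comparison problem for scalar covariates is coNP-hard (Theorem \ref{thm:hard}). An efficiently checkable complete criterion thus exists in every dimension from two upwards and, unless $\mathrm{P}=\mathrm{NP}$, does not exist in dimension one. The proofs are in the Appendix.

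\section{Preliminaries}

We work with an acyclic directed mixed graph $\G$ with node set $V$. As in the comparison theorem of \citet{hbm}, we assume throughout that $\de(X,\G)=\{X,Y\}$. All other nodes are called covariates, and $\tG$ denotes $\G$ without the edge $X\to Y$.

\medskip\noindent\emph{Notation:} We omit braces around singletons. Every node is its own ancestor, and ancestors are taken in $\G$ unless another graph is named. The subgraph induced by $S$ is $\G[S]$. An edge is \emph{out of} $S$ if it is directed and its tail lies in $S$. To \emph{cut} a graph at $S$ is to delete all edges out of $S$. Connectivity and components ignore the type and direction of edges. A \emph{district} is a component of the graph formed by the bidirected edges alone. We write $\sigma_{xx.s}$ for the residual variance in the population least squares regression of $X$ on $S$.

\medskip\noindent\emph{Linear structural equation models:} Each covariate $v$ has a dimension $d_v\ge1$, while $X$ and $Y$ are scalar. A \emph{model} is a system $V\leftarrow \A V+\epsilon$. The block $\A_{vp}$ vanishes unless $p\to v$. The errors have mean zero and a positive definite covariance matrix $\Omega$. The errors of two disjoint node sets are independent if no bidirected edge joins the sets, so $\Omega_{uv}=0$ unless $u=v$ or $u\bi v$. The model has \emph{dimension $k$} if $d_v=k$ for all covariates. Dimension one is the setting of \citet{hbm}.

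A general model is a scalar model for the \emph{expanded graph}, in which each covariate $v$ is replaced by $d_v$ nodes that inherit its edges and are pairwise joined by bidirected edges. Dimensions can always be raised by adding independent coordinates that enter no equation. This changes none of the conditional variances below.

\medskip\noindent\emph{m-separation:} We use the following restatement of the augmentation criterion of \citet{richardson}. For disjoint sets $P,Q,S$,
\begin{equation}\label{eq:msep}
P\perp_{\G}Q\mid S \iff P \text{ and } Q \text{ are not connected in } \G[\an(P\cup Q\cup S)] \text{ cut at } S .
\end{equation}
In particular, expanding a graph preserves m-separation and m-connection. An m-separation forces the corresponding partial covariance to vanish in every model. Without it, the partial covariance is non-zero in some scalar model.

\medskip\noindent\emph{Valid tuples and their asymptotic variance:} \citep[Theorems 3.2 and 4.1]{hbm} A tuple $(Z,W)$ of disjoint covariate sets is a linearly valid conditional instrumental set, or \emph{valid} for short, if and only if $Z\not\perp_{\G}X\mid W$ and $Z\perp_{\tG}Y\mid W$. Let $(Z_1,W_1)$ and $(Z_2,W_2)$ be valid. Let $\tau_{yx}$ be the total effect and $\tilde Y=Y-\tau_{yx}X$, which plays the role of $Y$ in $\tG$. Put
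\[
T_i=Z_i\cup W_i,\qquad r_i=\sigma_{\tilde y\tilde y.w_i},\qquad s_i=\sigma_{xx.w_i}-\sigma_{xx.t_i}.
\]
We call $r_i$ the residual variance and $s_i$ the instrumental strength. If $s_i>0$, the two-stage least squares estimator based on $(Z_i,W_i)$ has asymptotic variance $r_i/s_i$. Applying this result to the expanded graph gives the same formula in any dimension.

\medskip\noindent\emph{Dominance:} We say that $(Z_2,W_2)$ \emph{dominates} $(Z_1,W_1)$ in dimension $k$ if $r_2s_1\le r_1s_2$ in every model of dimension $k$. Equivalently, $s_1>0$ always implies $s_2>0$ and $r_2/s_2\le r_1/s_1$.

\section{A necessary and sufficient comparison criterion}\label{sec:main}

\subsection{The switched graph}

The inequality $s_1\le s_2$ can be written as
\begin{equation}\label{eq:four}
\sigma_{xx.w_1}+\sigma_{xx.t_2}\le\sigma_{xx.w_2}+\sigma_{xx.t_1}.
\end{equation}
Our approach is to take the residuals of $X$ on $W_2$ and on $T_1$ apart, and to assemble from their pieces one prediction error based on $W_1$ and one based on $T_2$. The following graph records how the pieces are exchanged. It is related in spirit to the twin networks of \citet{balke} and the inflated graphs of \citet{wolfe}.

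\begin{definition}\label{def:switch}
Let
\[
U=\an(X)\setminus\an(W_2\cup T_1),\qquad N'=\an(W_2\cup X)\setminus U,\qquad N''=\an(T_1\cup X)\setminus U .
\]
Let $M$ be the union of those components of $\G[N'']$ cut at $W_1$ that meet $Z_1$. A \emph{boundary edge} is an edge between some $u\in U$ and some $v\in N'\cup N''$. It is \emph{live} if $v\in M$ and the edge is not out of $W_1$, and \emph{dead} otherwise.

Take disjoint copies of $\G[U\cup N']$ and $\G[U\cup N'']$, and write $v'$ and $v''$, respectively, for their nodes. In each copy of a dead edge, replace the endpoint that is a copy of $u\in U$ by the other copy of $u$. The result is the \emph{switched graph} $\HH$. Its \emph{marked} nodes are the $v'$ with $v\in W_2$ and the $v''$ with $v\in T_1$. Let $K'$ be the component of $X'$ in $\HH$ cut at all copies of nodes in $W_1$. Let $K''$ be the component of $X''$ in $\HH$ cut at all copies of nodes in $T_2$.
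\end{definition}

Note that $X\in U$ and $N'\cup N''=\an(W_2\cup T_1)$. Hence a boundary edge is either $v\bi u$, or $v\to u$ with $v\in N'\cap N''$. Whenever the copies exist, a live edge joins $v'$ to $u'$ and $v''$ to $u''$, while a dead edge joins $v'$ to $u''$ and $v''$ to $u'$.

\begin{definition}
A node set of $\HH$ is \emph{unfolded} if it contains at most one copy of each node of $\G$, and any two of its nodes whose originals are joined by a bidirected edge in $\G$ are joined by a bidirected edge in $\HH$.
\end{definition}

\subsection{The criterion}

\begin{theorem}\label{thm:main}
Let $(Z_1,W_1)$ and $(Z_2,W_2)$ be valid tuples in $\G$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $(Z_2,W_2)$ dominates $(Z_1,W_1)$ in every dimension.
\item[(ii)] $(Z_2,W_2)$ dominates $(Z_1,W_1)$ in dimension two.
\item[(iii)] The following four conditions hold:
\begin{enumerate}
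\item[(a)] $W_1\setminus W_2\perp_{\tG}Y\mid W_2\cap\an(W_1\cup Y,\tG)$;
\item[(b)] every marked node in $K'$ is a copy of a node in $W_1$, and every marked node in $K''$ is a copy of a node in $T_2$;
\item[(c)] $K'\cap K''=\emptyset$;
\item[(d)] $K'$, $K''$ and all districts of $\HH$ are unfolded.
\end{enumerate}
\end{enumerate}
Conditions (a)--(d) can be checked in time linear in the number of nodes and edges of $\G$.
\end{theorem}

Condition (a) compares the residual variances, and the other three give \eqref{eq:four}. Condition (b) says that the two assembled prediction errors use only the permitted regressors. Condition (c) says that no piece is used twice. Condition (d) ensures that the variances of the pieces add up.

The theorem also has an optimality consequence for scalar models. Call a comparison criterion \emph{stable} if, whenever it applies to a pair of tuples, it still applies after every covariate is expanded into two nodes.

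\begin{corollary}\label{cor:stable}
Conditions (a)--(d) form a stable sufficient criterion for dominance in dimension one, and every other such criterion implies them. In particular, they hold whenever the conditions of Theorem 4.2 of \citet{hbm} hold.
\end{corollary}

In all our examples the only edges at $Y$ are $X\to Y$ and $X\bi Y$, so that $r_1=r_2$ and Condition (a) holds. We list the remaining edges.

\begin{example}[Applying the criterion]
Consider $X\leftarrow A\to C\leftarrow B\to D\to X$, with $(Z_1,W_1)=(A,\{C,D\})$ and $(Z_2,W_2)=(\{A,B\},\emptyset)$. Then $U=\{X\}$, $N'=\{A,B,D\}$ and $N''=M=\{A,B,C,D\}$. The edge $A\to X$ is live and $D\to X$ is dead. We obtain $K'=\{X',A'\}$ and $K''=\{X'',D'\}$. Neither set contains a marked node and all districts are singletons, so the second tuple dominates the first. Theorem 4.2 of \citet{hbm} does not apply, because $\{C,D\}$ is separated neither from $Z_2$, nor from $X$ given $Z_2$.

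Now add the edge $A\to D$ and remove $B$ from $Z_2$. Then $D'\in K'\cap K''$ and Condition (c) fails. Indeed, the two effects of $A$ on $X$ can now cancel, giving $s_2=0<s_1$.
\end{example}

\begin{example}[Beyond m-separation]\label{ex:beyond}
Consider the edges
\[
A\to X,\qquad B\bi A\bi C,\qquad D\to B,\qquad E\to C,\qquad B\bi E\bi D\bi C,
\]
with $(Z_1,W_1)=(B,\emptyset)$ and $(Z_2,W_2)=(A,C)$. The subgraph on $\{B,C,D,E\}$ is the standard non-maximal ancestral graph of \citet{spirtes}. Here $U=\{A,X\}$, $N'=\{C,E\}$ and $N''=M=\{B,D\}$. The edge $B\bi A$ is live and $C\bi A$ is dead. Hence $K'=\{X',A'\}$ and $K''=\{X''\}$. The only district with more than one node is $\{B'',A'',C'\}$, which is unfolded. So the second tuple dominates the first.

Now add the edge $B\bi C$. By \eqref{eq:msep} this changes no m-separation in $\G$ or $\tG$, because an ancestral set that contains $B$ and $C$ also contains the path $B\bi E\bi D\bi C$. But dominance fails, even in dimension one. Let $A,B,C$ have unit variances and pairwise correlations $\rho\in(2^{-1/2},1)$, and give $A\to X$ coefficient one. Then $s_1=\rho^2>1-\rho^2=s_2$.

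Consequently, the comparison in the first graph cannot be derived from m-separations. In particular, it cannot be derived by applying Theorem 4.2 of \citet{hbm} along a sequence of intermediate tuples.
\end{example}

\section{Scalar covariates}\label{sec:scalar}

Part of the necessity in Theorem \ref{thm:main} survives in dimension one.

\begin{proposition}\label{prop:scalar}
Let $(Z_1,W_1)$ and $(Z_2,W_2)$ be valid tuples. Condition (a) is necessary for dominance in dimension one. If $W_1=W_2$ or $T_1=T_2$, then Conditions (a)--(d) are necessary and sufficient for dominance in dimension one.
\end{proposition}

In general, however, a comparison can depend on a covariate being scalar.

\begin{example}[Dependence on the dimension]
Consider $A\to B\leftarrow C$ and $B\bi X$, with $(Z_1,W_1)=(A,B)$ and $(Z_2,W_2)=(A,\{B,C\})$. Condition (b) fails, since $C'\in K'$. In a scalar model, let $\lambda_a,\lambda_c,\lambda$ be the contributions of $A,C,\epsilon_b$ to the variance of $B$. Then
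\[
s_1=\Omega_{xb}^2\Big(\frac1{\lambda+\lambda_c}-\frac1{\lambda+\lambda_c+\lambda_a}\Big).
\]
This is non-increasing in $\lambda_c$, and $s_2$ is its value at $\lambda_c=0$. Dominance therefore holds in dimension one. For bivariate $B$, take $B_1=C+\epsilon_1$ and $B_2=A+C+\epsilon_2$ with independent errors, and let $X$ be correlated with $\epsilon_1$ only. Then $s_2=0<s_1$.
\end{example}

The next theorem shows that the comparisons of this kind cannot all be recognized efficiently, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Given $\G$ and valid tuples $(Z_1,W_1)$ and $(Z_2,W_2)$, it is coNP-hard to decide whether the second dominates the first in dimension one. This remains true if $Z_1$ and $Z_2$ are singletons, $X\bi Y$ is the only bidirected edge, and it is promised that either dominance holds or the ratio of the second asymptotic variance to the first is unbounded.
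\end{theorem}

\section{Discussion}

Theorem \ref{thm:main} settles the comparison problem in every dimension except one. In dimension one it gives the most general stable criterion, but we do not obtain an exact characterization. By Example \ref{ex:beyond} none can be phrased in terms of m-separations alone, and by Theorem \ref{thm:hard} none can be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$. A characterization by forbidden substructures that are hard to find is not excluded, and we do not know whether the scalar problem belongs to coNP.

\appendix

\section{Preparatory results on conditional variances}\label{app:prep}

In this section we consider any acyclic directed mixed graph with a childless scalar node $O$, and call its other nodes covariates. We write $\nu(S)=\sigma_{oo.s}$. For a block vector $y=(y_v)$ let $\partial y=(I-\A)^\top y$, so that
\[
(\partial y)_p=y_p-\sum_{v:\,p\to v}\A_{vp}^\top y_v,\qquad y^\top\epsilon=(\partial y)^\top V .
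\]
Call $y$ an \emph{$S$-residual} if $y_O=1$ and $(\partial y)_p=0$ for every covariate $p\notin S$. This means that $y^\top\epsilon$ is $O$ minus a linear function of $S$. An $S$-residual vanishes outside $\an(S\cup O)$. We have
\begin{equation}\label{eq:var}
\nu(S)=\min_{y\text{ an $S$-residual}}y^\top\Omega y=\max_{x:\,x_S=0}\big\{2x_O-x^\top(I-\A)^\top\Omega^{-1}(I-\A)x\big\}.
\end{equation}
The first equality is the definition of $\nu(S)$. For the second, $y^\top(I-\A)x=x_O$ for all feasible $x$ and $y$, so the expression in braces is at most $y^\top\Omega y$. Equality holds for the minimizing $y$ and $x=\mathrm{cov}(V,y^\top\epsilon)$.

Fix covariate sets $R_1,\dots,R_k,S_1,\dots,S_k$ and $\kappa>0$. We study the inequality
\begin{equation}\label{eq:gen}
\sum_{j=1}^k\nu(S_j)\le\kappa\sum_{i=1}^k\nu(R_i).
\end{equation}

\begin{lemma}\label{lem:compress}
If \eqref{eq:gen} holds in all models of dimension $k$, then it holds in all models.
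\end{lemma}

\begin{proof}
Suppose that it fails in some model. We may assume that $d_v\ge k$ for all covariates. Take minimizers $y^i$ for $R_i$ and maximizers $x^j$ for $S_j$ in \eqref{eq:var}. For each covariate $v$, choose a $k\times d_v$ matrix $P_v$ of rank $k$ whose row space contains $y_v^1,\dots,y_v^k$.

Perturb the $x^j$, keeping $x^j_{S_j}=0$, so that for each $v$ the vectors $P_vx_v^j$ with $v\notin S_j$ are linearly independent. If the perturbation is small, the objective values in \eqref{eq:var} still violate \eqref{eq:gen}. By linear independence, $P_v$ has a right inverse $L_v$ with $L_vP_vx_v^j=x_v^j$ for all $j$. Put $P_O=L_O=1$, and let $P$ and $L$ be the block diagonal matrices with these blocks. Then $LPx^j=x^j$ and $P^\top L^\top y^i=y^i$.

The matrices $\hat\A=P\A L$ and $\hat\Omega=P\Omega P^\top$ define a Gaussian model of dimension $k$. For $\hat y^i=L^\top y^i$ we have $(I-\hat\A)^\top\hat y^i=L^\top\partial y^i$. So $\hat y^i$ is an $R_i$-residual, and it has the same objective value as $y^i$. The vector $\hat x^j=Px^j$ vanishes on $S_j$ and satisfies $(I-\hat\A)\hat x^j=P(I-\A)x^j$. Its objective value is at least that of $x^j$, because $P^\top(P\Omega P^\top)^{-1}P\preceq\Omega^{-1}$. By \eqref{eq:var}, the new model violates \eqref{eq:gen}.
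\end{proof}

In the next lemma, $m$ and $l$ index single coordinates of nodes.

\begin{lemma}\label{lem:cert}
Suppose that \eqref{eq:gen} holds in all models. Fix dimensions, a coefficient matrix $\A$ and $R_i$-residuals $y^i$, and write $y_m=(y^1_m,\dots,y^k_m)$. Then there are vectors $t_m=(t^1_m,t^2_m,\dots)$ in a Euclidean space of dimension at least $k$ with the following properties.
\begin{enumerate}
\item[(1)] $t_O^j=1$ for $j\le k$.
\item[(2)] $\ip{t_m}{t_l}=\kappa\ip{y_m}{y_l}$ if $m$ and $l$ belong to the same node, or to two nodes joined by a bidirected edge.
\item[(3)] Let $p$ be a covariate and let $\ell$ be a vector supported on $p$ and its children. If $\ell^\top y^i=0$ for all $i$ with $p\notin R_i$, then $\sum_m\ell_mt_m^j=0$ for all $j\le k$ with $p\notin S_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first enlarge the dimensions. For each $p$, choose a basis of the space of vectors $\ell$ that satisfy the hypothesis of (3). For a basis vector $\ell$ and a child $v$ of $p$, put $\hat\ell_v=\ell_v+\A_{vp}\ell_p$. Then, for every $y$,
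\begin{equation}\label{eq:ell}
\ell^\top y=\ell_p^\top(\partial y)_p+\sum_{v:\,p\to v}\hat\ell_v^\top y_v .
\end{equation}
For each basis vector, add to $p$ a new coordinate. It has no incoming coefficients, and it enters the old coordinates of each child $v$ with coefficient vector $\hat\ell_v$. The operator $\partial$ is unchanged at the old coordinates. Extended by zeros, each $y^i$ is still an $R_i$-residual, by \eqref{eq:ell}.

For any error covariance matrix $\Omega$ permitted in the enlarged dimensions, consider
\[
g_\Omega(\theta^1,\dots,\theta^k)=\sum_j(\theta^j)^\top\Omega\theta^j-\kappa\sum_i(y^i)^\top\Omega y^i
\]
on the affine space where each $\theta^j$ is an $S_j$-residual. This space does not depend on $\Omega$. The function $g_\Omega$ is convex and coercive, and by \eqref{eq:var} and \eqref{eq:gen} the compact set $\{g_\Omega\le0\}$ is non-empty.

These sets have a common point. Otherwise the maximum of finitely many $g_\Omega$ would have a positive minimum. By the separation theorem for convex sets, some convex combination of these functions would then be positive everywhere. But such a combination is itself of the form $g_\Omega$.

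Let $(\theta^1,\dots,\theta^k)$ be a common point and put $\Gamma=\kappa\sum_iy^i(y^i)^\top-\sum_j\theta^j(\theta^j)^\top$. Consider the space of symmetric matrices with the zero pattern prescribed by the bidirected edges. By continuity, the functional $\Omega\mapsto\mathrm{tr}(\Omega\Gamma)$ is non-negative on its positive semidefinite members. The space contains the identity, which is interior to the positive semidefinite cone. By Krein's extension theorem, the functional therefore extends to one that is non-negative on the whole cone. In other words, there is a positive semidefinite matrix that agrees with $\Gamma$ at all positions $(m,l)$ named in (2). Write it as the Gram matrix of vectors $\zeta_m$, and let $t_m=(\theta^1_m,\dots,\theta^k_m,\zeta_m)$. This gives (1) and (2).

At a new coordinate $y_m=0$, so $t_m=0$ by (2). If $p\notin S_j$, then $\partial\theta^j$ vanishes at the old and the new coordinates of $p$. Both terms on the right of \eqref{eq:ell} thus vanish for $\theta^j$, which gives (3).
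\end{proof}

\section{Proofs for Section \ref{sec:main}}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By Lemma \ref{lem:split}, dominance in dimension $k$ is equivalent to Condition (a) together with \eqref{eq:four} in dimension $k$. Hence (iii) implies (i) by Lemma \ref{lem:suff}, and clearly (i) implies (ii). If (ii) holds, then (a) holds, and \eqref{eq:four} holds in all models by Lemma \ref{lem:compress}, applied to $\G[V\setminus Y]$ with $O=X$ and $k=2$. Lemma \ref{lem:nec} then gives (b)--(d).

The graph $\HH$ is at most twice as large as $\G$. A bounded number of graph searches constructs it, finds $K'$, $K''$ and the districts, and checks (a). Conditions (b)--(d) then need a bounded number of membership comparisons for each node and each bidirected edge of $\G$.
\end{proof}

\begin{lemma}\label{lem:split}
For any $k\ge1$, dominance in dimension $k$ holds if and only if Condition (a) holds and $s_1\le s_2$ in all models of dimension $k$.
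\end{lemma}

\begin{proof}
Let $S=W_2\cap\an(W_1\cup Y,\tG)$. Condition (a) gives $r_2\le\sigma_{\tilde y\tilde y.s}=\sigma_{\tilde y\tilde y.s\cup w_1}\le r_1$, which proves sufficiency.

Conversely, assume dominance. Making $\tilde Y$ independent of all other variables gives $r_1=r_2$ and leaves the strengths unchanged, so $s_1\le s_2$. To prove (a) we may take $k=1$.

Let $D$ be the component of $Y$ in $\tG[\an(T_1\cup Y,\tG)]$ cut at $W_1$. Then $X\notin D$, and $D\cap Z_1=\emptyset$ by validity and \eqref{eq:msep}. Take a path from $Z_1$ to $X$ that is open given $W_1$; it cannot contain $Y$. Add to it a shortest directed path from each of its colliders to $W_1$. The resulting subgraph has no edge out of $W_1$. Each of its nodes $v$ is joined to $Z_1$ within the subgraph through ancestors of $T_1\cup v$. It therefore avoids $D$. Hence there is a scalar model on $\G[V\setminus D]$ in which $(Z_1,W_1\setminus D)$ has strength $s>0$. Fix this model and let $\kappa=\mathrm{var}(X)/s$.

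Suppose that (a) fails. By \eqref{eq:msep}, there is a path $\pi$ in $\tG[\an(W_1\cup Y,\tG)]$ from $Y$ to some $w\in W_1\setminus W_2$ with no edge out of $W_2$. We may assume that $w$ is its only node in $W_1\setminus W_2$. All its other nodes then lie in $D$. If $w\in D$, let $\G_D=\tG[D]$. If $w\notin D$, then the last edge of $\pi$ is out of $w$, and we let $\G_D$ be $\tG[D]$ together with $w$ and this edge.

Take any scalar model on $\G_D$ and combine it with the fixed model, using independent Gaussian errors for $D$ and $V\setminus D$. If $w\notin D$, first rescale $w$ in the model on $\G_D$ so that its variance equals the conditional variance of $w$ given $W_2\setminus D$ in the fixed model. Then generate $w$ by its equation in the fixed model.

In the combined model $s_1=s$, because the nodes of $D$ depend on $V\setminus D$ at most through $w\in W_1$. Also $s_2\le\mathrm{var}(X)$. Regressing out $W_i\setminus D$ shows that $r_1$ and $r_2$ have the same values as in the model on $\G_D$. Dominance therefore gives $r_2\le\kappa r_1$ in all scalar models on $\G_D$. By Lemma \ref{lem:compress} this holds in all models on $\G_D$.

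Apply Lemma \ref{lem:cert} to $\G_D$, with $O=Y$, $k=1$, and with $R_1$ and $S_1$ the nodes of $\G_D$ in $W_1$ and $W_2$, respectively. Let $y^1$ be the indicator of the nodes of $\G_D$ in $\an(W_1\cup Y,\tG)$. Every such node outside $W_1\cup Y$ has a child of the same kind. Give one edge from each of them to such a child the coefficient one, and all other edges the coefficient zero. Then $y^1$ is an $R_1$-residual.

The value $t^1_v$ is constant along $\pi$, by property (2) for bidirected edges and by property (3) for directed edges. We have $t^1_Y=1$. But $w\in R_1\setminus S_1$, so the hypothesis of (3) is void at $w$ and $t^1_w=0$. This is a contradiction.
\end{proof}

In the next two lemmas we use the notation of Appendix \ref{app:prep} for $\G[V\setminus Y]$, with $O=X$.

\begin{lemma}\label{lem:suff}
Conditions (b)--(d) imply that \eqref{eq:four} holds in all models.
\end{lemma}

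\begin{proof}
Let $y'$ be the minimizing $W_2$-residual and $y''$ the minimizing $T_1$-residual. They vanish outside $U\cup N'$ and $U\cup N''$, respectively. They agree on $U$, by induction in reverse topological order. Indeed, $y'_X=y''_X=1$, both $\partial y'$ and $\partial y''$ vanish on $U\setminus X$, and no node of $U$ has a child in $N'\cup N''$.

Put $z_{v'}=y'_v$ and $z_{v''}=y''_v$, and write $\bar h$ for the original of a node $h$ of $\HH$. Define
\[
\delta_h=z_h-\sum_{g:\,h\to g\text{ in }\HH}\A_{\bar g\bar h}^\top z_g,\qquad
Q(K)=\sum_{\substack{g,h\in K\\ g=h\text{ or }g\bi h\text{ in }\HH}}z_g^\top\Omega_{\bar g\bar h}z_h .
\]
Switching a dead edge replaces an endpoint by a node with the same value of $z$. It therefore changes neither the $\delta_h$ nor the value of $Q$ on the full node set. So this value is $\nu(W_2)+\nu(T_1)$, and $\delta_h=0$ unless $h$ is marked or is a copy of $X$.

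For an unfolded set $K$, let $z^K$ be the vector with block $z_h$ at $\bar h$ for each $h\in K$, and zero elsewhere. Then $Q(K)=(z^K)^\top\Omega z^K\ge0$. The function $Q$ is additive over districts, and by (c) the sets $K'$ and $K''$ are disjoint unions of districts. Thus (d) gives
\[
\nu(W_2)+\nu(T_1)\ge(z^{K'})^\top\Omega z^{K'}+(z^{K''})^\top\Omega z^{K''}.
\]

By \eqref{eq:var}, it remains to show that $z^{K'}$ is a $W_1$-residual and $z^{K''}$ is a $T_2$-residual. Both equal one at $X$. Let $p\notin W_1$ be a covariate. In $\HH$, each copy of a child of $p$ has exactly one copy of $p$ among its parents, and it lies in $K'$ if and only if this parent does. Hence
\[
(\partial z^{K'})_p=\sum_{h\in K':\,\bar h=p}\delta_h ,
\]
which vanishes by (b). The argument for $K''$ and $T_2$ is the same.
\end{proof}

\begin{lemma}\label{lem:nec}
If \eqref{eq:four} holds in all models, then Conditions (b)--(d) hold.
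\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:cert} with $k=2$, $\kappa=1$, $(R_1,R_2)=(W_2,T_1)$ and $(S_1,S_2)=(W_1,T_2)$.

\medskip\noindent\emph{Step 1: choice of the residuals.}
Give each node of $N'$ a coordinate with $y_m=(1,0)$, and each node of $N''$ a coordinate with $y_m=(0,1)$. Nodes of $N'\cap N''$ thus have two coordinates. Give each node of $U$ one coordinate with $y_m=(1,1)$, and each remaining node one coordinate with $y_m=(0,0)$.

We need a matrix $\A$ for which each $y^i$ is an $R_i$-residual. It exists if the following holds at every covariate $p$: after deleting the entries $i$ with $p\in R_i$, each vector $y_m$ at $p$ is a linear combination of the vectors at the children of $p$.

A covariate in $U$ has a child in $U$, so the requirement holds there. Consider the vector $(1,0)$ at $p\in N'$. There is nothing to prove if $p\in W_2$. Otherwise $p$ has a child in $N'\cup U$. A child in $N'$ suffices, and so does a child in $U$ if $p\in T_1$. In the remaining case $p$ has a child in $U$ and $p\notin W_2\cup T_1$. Then $p$ also has a child in $\an(W_2\cup T_1)=N'\cup N''$, and the vectors at these two children span $\R^2$. The vector $(0,1)$ is treated symmetrically.

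\medskip\noindent\emph{Step 2: consequences of Lemma \ref{lem:cert}.}
Write $a_v$ $(v\in N')$, $b_v$ $(v\in N'')$ and $c_u$ $(u\in U)$ for the vectors $t_m$ at the coordinates with $y_m=(1,0)$, $(0,1)$ and $(1,1)$, respectively. Let $e_1,e_2$ be the first two standard basis vectors. Call an edge \emph{$j$-open} if it is not out of $S_j$. We have the following facts.
\begin{enumerate}
\item[(F1)] $|a_v|=|b_v|=1$, $|c_u|^2=2$ and $c_X=e_1+e_2$. If $v=w$ or $v\bi w$, then $\ip{a_v}{b_w}=0$.
\item[(F2)] For an edge inside $N'$, the vectors $a$ at its ends are equal if it is bidirected, and have equal $j$th entries if it is $j$-open. The same holds for $b$ inside $N''$ and for $c$ inside $U$.
\item[(F3)] For a boundary edge between $v$ and $u\in U$ there are unit vectors $a$ and $b$, equal to $a_v$ and $b_v$ where these exist, such that $c_u=a+b$ if the edge is bidirected, and $c_u^j=a^j+b^j$ if it is $j$-open.
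\item[(F4)] $a^1_v=0$ on $W_2\setminus W_1$, $b^1_v=0$ on $Z_1$, and $b^2_v=0$ on $T_1\setminus T_2$.
\end{enumerate}
Fact (F1) follows from properties (1) and (2). Property (2) also shows that a linear relation between the $y_m$ at the ends of a bidirected edge holds for the $t_m$. This gives (F2) and (F3) for bidirected edges. If only one of $a_v,b_v$ exists in (F3), we define the other vector by subtraction from $c_u$; its squared norm is $2-2+1=1$. The claims for directed edges, and (F4), are instances of property (3).

Every node of $U$ has a directed path to $X$ inside $U$, and this path is $1$-open. Every node of $N'\setminus N''$ has a directed path to $W_2$ that lies in $N'$ and avoids $T_1$. Together with (F2), (F4) and the definition of $M$, this gives:
\begin{enumerate}
\item[(F5)] $c^1_u=1$ on $U$, $a_v^1=0$ on $N'\setminus N''$, and $b^1_v=0$ on $M$. Consequently $a=e_1$ in (F3) for every live edge.
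\end{enumerate}

For unit vectors $n$ orthogonal to $e_1$, define the following node sets of $\HH$:
\begin{align*}
J&=\{u':u\in U\}\cup\{v':v\in N'\cap M,\ a_v=e_1\}\cup\{v'':v\in N''\setminus M\},\\
J_n&=\{u'':u\in U,\ c_u=e_1+n\}\cup\{v'':v\in M,\ b_v=n\}\cup\{v':v\in N',\ a_v=n\}\\
&\qquad\cup\{v':v\in(N'\cap N'')\setminus M,\ a_v+b_v=e_1+n\}.
\end{align*}
By (F1), the two sides of each equation in these definitions have the same norm. Each equation therefore holds as soon as its two sides have the same inner products with $e_1$ and with $n$.

\medskip\noindent\emph{Step 3: no copy of a $1$-open edge has exactly one end in $J$.}
This is clear for both copies of an edge inside $U$, and for the second copy of an edge inside $N''$. Consider the first copy of an edge between $v,w\in N'$, with $v'\in J$. Then $a^1_w=1$, so $a_w=e_1$. By (F5) we have $w\in N''$, and hence $w\in M$ and $w'\in J$.

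For a live edge, (F5) shows that $u'$ and $v'$ lie in $J$, while $u''$ and $v''$ do not. For a $1$-open dead edge we have $v\notin M$. So $u'$ and $v''$ lie in $J$, while $u''$ and $v'$ do not. Here and below, statements about copies that do not exist are to be ignored.

\medskip\noindent\emph{Step 4: the corresponding statement for $J_n$.}
Call an edge \emph{admissible} if it is bidirected, or if $n=e_2$ and it is $2$-open. We show that no copy of an admissible edge has exactly one end in $J_n$. Along an admissible edge, the identities in (F2) and (F3) hold for inner products with $n$. If an admissible edge is out of $W_1$, then $n=e_2$ and its tail lies in $T_1\setminus T_2$. So (F2) and (F4) give:
\begin{enumerate}
\item[($*$)] If an admissible edge is out of $W_1$, then $\ip{b_v}{n}=0$ at each of its ends $v\in N''$.
\end{enumerate}
We distinguish five cases.

\emph{Edges inside $U$.} The claim follows from (F2) and (F5).

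\emph{The second copy of an edge between $v,w\in N''$, with $v''\in J_n$.} We have $b_w=n$. By ($*$) the edge is $1$-open, so $w\in M$ and $w''\in J_n$.

\emph{The first copy of an edge between $v,w\in N'$, with $v'\in J_n$.} If $a_v=n$, then $a_w=n$. Otherwise $v\in N''\setminus M$, $a_v+b_v=e_1+n$ and $\ip{b_v}{n}=1-\ip{a_v}{n}>0$. By ($*$) the edge is $1$-open. Since $b_v\ne e_1$, we get $a^1_w=a_v^1=1-b^1_v>0$. So $w\in N''$ by (F5), and therefore $w\in N''\setminus M$. Now (F2) gives $a_w+b_w=e_1+n$. In both cases $w'\in J_n$.

\emph{A live edge between $v$ and $u\in U$.} Here $v\in M$ and $a=e_1$, so neither $u'$ nor $v'$ lies in $J_n$. Also $\ip{c_u}{n}=\ip{b_v}{n}$, so $u''\in J_n$ if and only if $v''\in J_n$.

\emph{A dead edge between $v$ and $u\in U$.} Either $v\notin M$ or ($*$) applies, so neither $u'$ nor $v''$ lies in $J_n$. It remains to compare $u''$ with $v'$. Suppose first that the edge is out of $W_1$ or that $v\notin N''$. Then $\ip{b}{n}=0$. In the former case this is ($*$), and in the latter case the edge is bidirected and (F5) gives $b=e_1$. Hence $\ip{c_u}{n}=\ip{a_v}{n}$, and each of $u''$ and $v'$ lies in $J_n$ exactly when this number is one. Otherwise the edge is $1$-open and $v\in N''\setminus M$. By (F3), $u''\in J_n$ if and only if $a_v+b_v=e_1+n$. This is equivalent to $v'\in J_n$, because $a_v=n$ forces $b_v^1=1$ and so $b_v=e_1$.

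\medskip\noindent\emph{Step 5: $J$ and every $J_n$ are unfolded.}
Each of these sets meets only one of the two copies of $U$, and by Steps 3 and 4 each is a union of districts. Suppose that $v\bi u$ with $u\in U$, and that the set contains copies of $v$ and $u$. The copy of $v$ is joined by a bidirected edge to some copy of $u$. That copy also lies in the set, so it is the given one.

The only other possible violation is a pair $v',w''$ with $v\in N'$, $w\in N''$, and $v=w$ or $v\bi w$. In $J$, such a pair has $v\in M$ and $w\in N''\setminus M$, which contradicts the definition of $M$. In $J_n$, it has $w\in M$ and $b_w=n$. Then $a_v=n$ contradicts (F1), and $v\in N''\setminus M$ contradicts the definition of $M$.

\medskip\noindent\emph{Step 6: conclusion.}
Since $X'\in J$ and $X''\in J_{e_2}$, Steps 3 and 4 give $K'\subseteq J$ and $K''\subseteq J_{e_2}$. The sets $J$ and $J_{e_2}$ are disjoint by their definitions, which proves (c).

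A marked node $v'\in J$ has $a_v^1=1$, so $v\in W_1$ by (F4). A marked node $v''\in J$ has $v\in T_1\setminus M\subseteq W_1$. A marked node $v'\in J_{e_2}$ has $v\in W_2\subseteq T_2$. A marked node $v''\in J_{e_2}$ has $b_v^2=1$, so $v\in T_2$ by (F4). This proves (b).

Subsets of unfolded sets are unfolded, so $K'$ and $K''$ are unfolded. A district containing some $u'$ with $u\in U$ lies in $J$. A district containing some $u''$ with $u\in U$ lies in $J_n$ for $n=c_u-e_1$, which is a unit vector orthogonal to $e_1$ by (F1) and (F5). Every other district lies within the first copy of $\G[N']$ or the second copy of $\G[N'']$, and is unfolded. This proves (d).
\end{proof}

\subsection{Proof of Corollary \ref{cor:stable}}

\begin{proof}
Conditions (a)--(d) give dominance in all models for $\G$. These include the scalar models and all models for the expanded graph. So the conditions are sufficient in dimension one, and by Theorem \ref{thm:main} they also hold in the expanded graph.

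If some stable sufficient criterion applies, then dominance holds in all scalar models for the expanded graph. This is dominance in dimension two for $\G$, so (a)--(d) hold. Finally, the conditions of Theorem 4.2 of \citet{hbm} are m-separations in $\G$ and $\tG$ involving $X$, $Y$ and sets formed from the $Z_i$ and $W_i$ by unions, intersections and differences. They are stable by \eqref{eq:msep}.
\end{proof}

\section{Proofs for Section \ref{sec:scalar}}

\subsection{Proof of Proposition \ref{prop:scalar}}

\begin{proof}
The first claim is contained in Lemma \ref{lem:split}. If $W_1=W_2$, then \eqref{eq:four} reads $\nu(T_2)\le\nu(T_1)$. If $T_1=T_2$, it reads $\nu(W_1)\le\nu(W_2)$. In both cases Lemma \ref{lem:compress} with $k=1$ extends it from dimension one to all models. The second claim now follows from Lemma \ref{lem:split} and Theorem \ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

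\begin{proof}
We reduce from unsatisfiability. The first step adapts the reduction of \citet{gabow} for paths with forbidden pairs.

\medskip\noindent\emph{An undirected graph.}
Take a formula in conjunctive normal form with $m$ non-empty clauses. Number the pairs of complementary literal occurrences $1,\dots,n$; we may assume that $n\ge1$. We build an undirected graph $F$ with red and blue vertices.

Start with red vertices $q_0,\dots,q_n$ and blue vertices $b_0,\dots,b_m$. For the $i$th pair, add two red vertices, one belonging to each occurrence in the pair, and join both to $q_{i-1}$ and $q_i$. For each occurrence in clause $j$, add a path from $b_{j-1}$ to $b_j$ through all red vertices belonging to that occurrence, and subdivide each edge of this path with a new blue vertex.

A \emph{linkage} consists of a path from $q_0$ to $q_n$ with only red vertices, and a vertex-disjoint path from $b_0$ to $b_m$. The red path uses all $q_i$ and one vertex from each pair. The other path must then traverse one occurrence path for each clause, and cannot traverse two complementary ones. Conversely, any such choice of occurrences leaves room for a red path. So a linkage exists if and only if the formula is satisfiable. Finally, add to $F$ the edge $e_0=q_0b_0$, which no linkage can use.

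\medskip\noindent\emph{The causal graph.}
The covariates of $\G$ are the vertices and the edges of $F$. Each edge of $F$ is a parent of its two endpoints. We add $e_0\to X$, $X\to Y$ and $X\bi Y$. Let
\[
Z_1=\{b_m\},\quad W_1=\{\text{vertices other than }q_n,b_m\},\quad Z_2=\{e_0\},\quad W_2=\{\text{red vertices}\}.
\]
A path from $b_m$ to $b_0$ along occurrence paths shows that $b_m\not\perp_{\G}X\mid W_1$. It follows that both tuples are valid, and $r_1=r_2$ in every model. Let $\mu(S)$ be the conditional variance of $e_0$ given $S$, and let $\alpha$ be the coefficient of $e_0\to X$. Then $s_1=\alpha^2\{\mu(W_1)-\mu(T_1)\}$ and $s_2=\alpha^2\mu(W_2)$.

If there is no linkage, then $s_1\le s_2$ in all scalar models by Lemma \ref{lem:nolink}.

Suppose that there is a linkage. Together with $e_0$ it forms a path from $q_n$ to $b_m$, with $L$ edges, say. Give these edges coefficient one on both endpoints, and all other edges of $F$ coefficient zero. Let $\alpha=1$, let the edge errors have variance one, and let the vertex errors have variance $\eta$.

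The alternating sum of the vertices on the red path equals $e_0$ up to an error of variance $O(\eta)$. So does the alternating sum of the vertices on the path from $b_0$ to $b_m$. Hence $\mu(W_2)$ and $\mu(T_1)$ are $O(\eta)$. The alternating sum of the $L$ edges is uncorrelated with $W_1$, has variance $L$, and has covariance $\pm1$ with $e_0$. Hence $\mu(W_1)\ge1/L$. The ratio $s_1/s_2$ of the asymptotic variances therefore tends to infinity as $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:nolink}
If $F$ has no linkage, then $\mu(W_1)\le\mu(T_1)+\mu(W_2)$ in every scalar model.
\end{lemma}

\begin{proof}
By continuity we may assume that all edge coefficients are non-zero. Let $i$ range over the covariates. Their errors are independent, with variances $\omega_i$. Let $f$ and $g$ be the vectors of error coefficients in the residuals of $e_0$ on $T_1$ and on $W_2$, respectively.

For a vector $\chi=(\chi_i)$ and a vertex $v$, let $v(\chi)=\chi_v+\sum_{e\ni v}\A_{ve}\chi_e$ be the value of $v$ when the errors equal $\chi$. If $v(\chi)=0$ for all $v\in T_1$, then $f^\top\chi=\chi_{e_0}$. If $v(\chi)=0$ for all red $v$, then $g^\top\chi=\chi_{e_0}$. Let $\mathcal L=\{\chi:v(\chi)=0\text{ for all }v\in W_1\}$. We claim that
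\begin{equation}\label{eq:circuit}
|\chi_{e_0}|\le\sum_i\max(|f_i|,|g_i|)\,|\chi_i|\qquad(\chi\in\mathcal L).
\end{equation}

Every vector in a subspace is a sum of vectors of minimal non-empty support in that subspace, whose non-zero entries have the same signs as its own \citep{rockafellar}. It therefore suffices to prove \eqref{eq:circuit} when $\chi$ has minimal support $I$ and $e_0\in I$. If $b_m(\chi)=0$, then $\chi_{e_0}=f^\top\chi$. If $q_n(\chi)=0$, then $\chi_{e_0}=g^\top\chi$. So assume that both values are non-zero.

The unit vectors at $q_n$ and $b_m$ lie in $\mathcal L$, so by minimality $q_n,b_m\notin I$. Hence $I$ contains an edge at $q_n$ and an edge at $b_m$. These edges are distinct, because $q_n$ and $b_m$ are not adjacent.

Let $W_I$ be the set of $v\in W_1$ whose equation $v(\chi)=0$ involves an element of $I$. By minimality, these equations have a one-dimensional space of solutions supported on $I$, so $|W_I|\ge|I|-1$. Each of them involves at least two elements of $I$. Each element of $I$ occurs in at most two of them, and the two edges just found occur in only one. The total number of occurrences thus lies between $2|W_I|\ge2|I|-2$ and $2|I|-2$, and equality holds throughout.

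So all other elements of $I$ are edges with both ends in $W_I$, and every vertex of $W_I$ meets exactly two edges of $I$. Thus $I$ is the edge set of a path from $q_n$ to $b_m$ and possibly some cycles disjoint from it. The restriction of $\chi$ to the path lies in $\mathcal L$, so by minimality there are no cycles. In particular, the path contains $e_0$.

Removing $e_0$ splits the path into two parts. If the part containing $q_n$ had only red vertices, it would end in $q_0$ and the two parts would form a linkage. So this part contains a blue vertex $w$. Let $\hat\chi$ be obtained from $\chi$ by setting the entries on the edges between $q_n$ and $w$ to zero. Then $v(\hat\chi)=0$ at all vertices except $w$ and $b_m$, which are blue. Hence $\chi_{e_0}=\hat\chi_{e_0}=g^\top\hat\chi$, and \eqref{eq:circuit} follows.

Finally, let $\chi_i$ be the covariance of $\epsilon_i$ with the residual of $e_0$ on $W_1$. Then $\chi\in\mathcal L$ and $\chi_{e_0}=\sum_i\chi_i^2/\omega_i=\mu(W_1)$. By \eqref{eq:circuit} and the Cauchy--Schwarz inequality,
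\[
\mu(W_1)^2\le\Big\{\sum_i\omega_i(f_i^2+g_i^2)\Big\}\Big\{\sum_i\chi_i^2/\omega_i\Big\}=\{\mu(T_1)+\mu(W_2)\}\,\mu(W_1).\qedhere
\]
\end{proof}

\end{document}
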